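\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\real}{\mathbb{R}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\genus}{\operatorname{genus}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{innermain}{Theorem}
\newenvironment{maintheorem}[1]{\renewcommand\theinnermain{#1}\innermain}{\endinnermain}
\newtheorem{claim}{Claim}
\makeatletter
\@addtoreset{claim}{theorem}
\makeatother
\numberwithin{equation}{section}

\title[Finiteness of Embedded MOTS]{Finiteness of Embedded Marginally Outer Trapped Surfaces with Bounded Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
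We prove that a compact region of a generic spacelike slice contains only finitely many embedded bounding marginally outer trapped surfaces of each genus.
No stability, area bound or energy condition is assumed.
The spacetime has to satisfy one nondegeneracy condition, which cannot be dropped and which we verify for the Schwarzschild and subextremal Kerr black holes.
\end{abstract}

\maketitle

\section{Introduction}

A marginally outer trapped surface (MOTS) is a spacelike surface whose area element is stationary along its outgoing light rays.
For a surface $\Sigma$ with unit normal $\nu$ in a spacelike slice with metric $g$ and second fundamental form $k$, this is the equation
\[
H+\tr_\Sigma k=0.
\]
These surfaces are the usual means of locating a black hole within one slice.

When $k=0$ a MOTS is a minimal surface, but in general there are two differences.
The equation has no variational structure, and it changes when $\nu$ is replaced by $-\nu$.
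Most of the existing theory concerns stable or outermost MOTS.
Numerical work has shown that there are many others inside black holes.
They appear in binary mergers \cite{PBH}, there are tori in Kruskal slices of the Schwarzschild spacetime \cite{SNM}, and a single Painlev\'e--Gullstrand slice contains an apparently infinite family of self-intersecting spheres \cite{BHM}.
Booth, Hennigar and Mondal \cite{BHM} ask whether every black hole contains infinitely many MOTS.

In this article we settle the finiteness problem for embedded surfaces of bounded genus in a generic slice.
A closed embedded MOTS is called bounding if $\nu$ is the outer normal of an open set.
A MOTS is called non-expanding if the right-hand side of the Raychaudhuri equation vanishes identically on it, and degenerate if its stability operator has a kernel.
Consider the following condition on a spacetime:
\begin{equation}\tag{G}
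\text{no closed connected MOTS is both non-expanding and degenerate.}
\end{equation}
Our main result is:

\begin{maintheorem}{\ref{finiteness}}
Let $\mathcal M$ be a $4$-dimensional spacetime satisfying \textup{(G)}.
Then for a generic slice $N$ of $\mathcal M$, every compact set $K\subset N$ and every integer $\gamma$, there are only finitely many bounding MOTS in $K$ of genus at most $\gamma$.

Condition \textup{(G)} holds if $\Ric(\ell,\ell)>0$ for all null vectors $\ell$.
It also holds in the Kruskal extension of the Schwarzschild spacetime and in the Kruskal region $\{r>r_-\}$ of every subextremal Kerr spacetime.
\end{maintheorem}

Only the slice is perturbed, so any field equations satisfied by $\mathcal M$ are preserved.
The proof rests on an area estimate, for which (G) is not needed.
A surface, however small, is called extremal if it is a MOTS for both of its unit normals.

\begin{maintheorem}{\ref{area estimate}}
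Let $K$ be a compact subset of a slice $N$, and suppose that no extremal surface of $N$ meets $K$.
Then for every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that every bounding MOTS $\Sigma\subset K$ satisfies
\[
\area(\Sigma)\leq \varepsilon\genus(\Sigma)+C_\varepsilon .
\]
\end{maintheorem}

In every spacetime a generic slice contains no extremal surface (Proposition \ref{no extremal}).

We comment on the hypotheses.
Firstly, the slice must be generic.
Colding and Minicozzi \cite{CM} found on every $3$-manifold an open set of metrics with embedded minimal tori of unbounded area.
So the analogue of Theorem \ref{finiteness} for minimal surfaces in a generic metric is false.
Secondly, (G) is weaker than the requirement that no closed MOTS be non-expanding, an assumption of the kind used in \cite{AMMS}, and the theorem fails if (G) is omitted (Remark \ref{sharpness}).
Thirdly, a connected closed embedded surface is automatically bounding when $H_1(N;\mathbb Z_2)=0$.
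Finally, we make no assertion about self-intersecting surfaces, about sequences of unbounded genus, or about sequences that leave every compact set.
In particular the examples of \cite{BHM} lie outside our result.

For minimal surfaces in positive Ricci curvature, Choi and Wang \cite{CW} bounded the area by the genus and Choi and Schoen \cite{CS} deduced compactness.
In positive scalar curvature, generic finiteness is known under a bound on the Morse index \cite{Car,CKM}.
Meeks and Tinaglia \cite{MT} bounded the area of embedded surfaces of given genus and non-zero constant mean curvature in flat $3$-tori.
For MOTS, Andersson and Metzger proved compactness of stable surfaces under an area bound \cite{AM1} and an area bound for outermost surfaces \cite{AM2}.
Eichmair \cite{Eic} obtained area bounds from an almost minimizing property.
The closest earlier result is Espinar's extension \cite{Esp} of the Choi--Schoen theorem, which requires among its hypotheses that the second null expansion be non-positive.
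We assume no stability, no minimizing property and no sign condition.

The argument exploits the dependence of the equation on $\nu$.
Consecutive sheets of a bounding surface have opposite normals.
If three of them come together with bounded curvature, the maximum principle identifies the limits of the outer two, and the middle one forces the common limit to be extremal.
When there are no extremal surfaces, counting intersections with lines shows that a surface of large area has high curvature on a fixed proportion of its area.
The Gauss--Bonnet Theorem then forces the genus to be large.
Reasoning with the orientation of neighbouring sheets is familiar for constant mean curvature \cite{MT,BST,AH}, and the absence of extremal surfaces plays the role of the condition that Zhou and Zhu \cite{ZZ} place on a prescribing function.

Once the area is bounded, we obtain convergence away from finitely many points by the method of Choi--Schoen \cite{CS} and White \cite{W1}.
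As in the constant mean curvature theorems of Bourni--Sharp--Tinaglia \cite{BST} and Aiex--Hong \cite{AH}, at most two sheets of the limit can meet, and curvature can concentrate only where they do.
It remains to show that in a generic slice the limit is neither self-touching nor degenerate.
This step is modelled on White's theorems for generic metrics \cite{W2,W3}.
Because the spacetime is fixed, the perturbation acts only through the Raychaudhuri equation, and this is where (G) enters.

Section 2 fixes notation and collects standard facts.
In Section 3 we estimate the area of the set where the curvature is large, and in Section 4 we prove the area estimate.
Sections 5 and 6 treat removable singularities and compactness.
Section 7 contains the genericity results and Section 8 the proof of the main theorem.

\section{Preliminaries}

Here we give the definitions and the two local lemmas on which the later sections depend.

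Let $\mathcal M$ be a smooth time-oriented Lorentzian $4$-manifold and $N$ an oriented $3$-manifold without boundary.
A slice is a smooth spacelike embedding $\iota:N\to\mathcal M$.
The slices form an open subset of $C^\infty(N,\mathcal M)$ in the strong Whitney topology, hence a Baire space \cite[Chapter 2]{Hir}.
A property is generic if it holds outside a countable union of nowhere dense sets.
For a given slice we write $g$ for the induced metric, $n$ for the future unit normal and $k(X,Y)=\langle\nabla_Xn,Y\rangle$.

Surfaces are smoothly immersed in $N$ and come with a unit normal $\nu$.
They may be disconnected, and the genus of a closed surface is the sum of the genera of its components.
We write $A$ for the second fundamental form in $N$, $H=\operatorname{div}_\Sigma\nu$, and $B^\Sigma_s(x)$, $B^N_s(p)$ for intrinsic and ambient balls.
Put
\[
\ell=n+\nu,\qquad \chi(X,Y)=\langle\nabla_X\ell,Y\rangle,\qquad \theta=\tr_\Sigma\chi=H+\tr_\Sigma k .
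\]
The surface is a MOTS if $\theta=0$.
In that case the first variation of $\theta$ is
\begin{equation}\label{variation}
\delta_{\psi\ell+\phi\nu}\,\theta=L\phi-W\psi,\qquad W=|\chi|^2+\Ric(\ell,\ell),
\end{equation}
where the stability operator $L$ is $-\Delta_\Sigma$ plus a first order operator with smooth coefficients \cite{AMS}.
On a closed surface $L:C^{2,\alpha}\to C^{0,\alpha}$ is Fredholm of index zero.

\begin{definition}
A MOTS $\Sigma$ is called:
\begin{enumerate}[(a)]
\item bounding if it is closed and embedded, and it is the boundary of a smooth open set $\Omega\subset N$ with outer normal $\nu$, where $\Omega$ need not be precompact;
\item extremal if it is also a MOTS for $-\nu$, that is, if its mean curvature vector in $\mathcal M$ vanishes;
\item non-expanding if $W\equiv0$, and degenerate if it is closed and $\ker L\neq0$;
\item almost embedded if each point of $N$ has at most two preimages and, wherever there are two, the two sheets have opposite normals, each lies locally on one side of the other, and they agree on no open set.
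\end{enumerate}
The points with two preimages in \textup{(d)} are called self-touching points.
\end{definition}

Condition (G) refers to all closed connected immersed MOTS in all slices of $\mathcal M$.

Until the end of Section 6 we fix a slice and a compact set $K\subset N$.
Constants may depend on both.
A MOTS in $K$ has uniformly bounded mean curvature.
If it is closed, integrating the Gauss equation $|A|^2=H^2+2\sec_N(T\Sigma)-2K_\Sigma$ gives
\begin{equation}\label{gauss bonnet}
\int_\Sigma|A|^2\leq C\area(\Sigma)+8\pi\genus(\Sigma).
\end{equation}

We use two facts about integral $2$-varifolds with bounded generalized mean curvature \cite{All,Sim}.
The first is the monotonicity formula.
It bounds the area in a small ball of radius $r$ from above by $Cr^2$, with $C$ controlled by the total area, and from below by $cr^2$ if the centre is in the support.
It also shows that blow-ups at a point are cones.
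The second is Allard's theorem.
If the area in a small ball centred on the support is at most $(1+\delta_0)\pi r^2$, then in a ball of proportional size the support is a single $C^{1,\alpha}$ graph with uniform estimates.

We say that $x\in\Sigma$ is \emph{$s$-regular} if $B^\Sigma_s(x)$ has compact closure in $\Sigma$ and $|A|\leq 1/s$ on it.

\begin{lemma}\label{graphs}
There are constants $r_0,c,C_m>0$ with the following property.
Let $s\leq r_0$ and let $x$ be an $s$-regular point of a MOTS, lying in $K$.
Then, in normal coordinates at $x$, a neighbourhood of $x$ in $B^\Sigma_s(x)$ is the graph of a function $u$ over the disk of radius $cs$ in $T_x\Sigma$, with $|Du|\leq1$ and $|D^mu|\leq C_ms^{1-m}$ for $m\geq2$.
The constants are uniform along a sequence of slices converging in $C^\infty_{\rm loc}$.
\end{lemma}

\begin{proof}
The curvature bound gives the graph and the estimates for $Du$ and $D^2u$.
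The MOTS equation has the form $a^{ij}(y,u,Du)D_{ij}u=b(y,u,Du)$, where $a^{ij}$ and $b$ are smooth and $a^{ij}$ is uniformly elliptic for $|Du|\leq 1$.
After dilation by $1/s$ its coefficients are uniformly Lipschitz.
The interior Schauder estimates \cite[Chapter 6]{GT}, applied repeatedly, give the remaining bounds on a smaller disk.
\end{proof}

\begin{lemma}\label{three sheets}
In a coordinate chart, let $u_1\leq u_2\leq u_3$ be smooth functions on a disk that agree at its centre.
Suppose their graphs are MOTS with normals pointing alternately up and down.
Then $u_1=u_2=u_3$ and the common graph is extremal.
\end{lemma}

\begin{proof}
The functions $u_1$ and $u_3$ solve the same quasilinear equation.
So $u_3-u_1\geq0$ solves a linear elliptic equation with locally bounded coefficients and has an interior zero.
By the strong maximum principle it vanishes identically.
Hence $u_2=u_1$ as well, and this graph is a MOTS for both normals.
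\end{proof}

\section{Curvature estimate}

In this section we show that the points which are not $s$-regular occupy little area compared with the total curvature.
We start from an intrinsic form of the estimate of Choi and Schoen \cite{CS}.

\begin{theorem}\label{curvature estimate}
There is $\varepsilon_0>0$ with the following property.
Let $\Sigma\subset K$ be a MOTS and $s\leq r_0$.
If $B^\Sigma_{2s}(x)$ has compact closure and $\int_{B^\Sigma_{2s}(x)}|A|^2<\varepsilon_0$, then $x$ is $s$-regular.
\end{theorem}

\begin{proof}
Suppose $|A|(y)>1/s$ for some $y\in B^\Sigma_s(x)$.
Let $z$ maximize $(s-d^\Sigma(y,z))|A|(z)$ on the closure of $B^\Sigma_s(y)$, and put $\sigma=s-d^\Sigma(y,z)$ and $\lambda=|A|(z)$.
Then $\sigma\lambda>1$ and $|A|\leq2\lambda$ on $B^\Sigma_{\sigma/2}(z)$, so $z$ is $\frac1{2\lambda}$-regular.
By Lemma \ref{graphs} we have $|\nabla A|\leq C\lambda^2$ on a graph of radius $\frac{c}{2\lambda}$ around $z$.
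Hence $|A|\geq\lambda/2$ on a subset of $B^\Sigma_{2s}(x)$ of area at least $c'\lambda^{-2}$.
This is impossible if $\varepsilon_0=c'/4$.
\end{proof}

The next lemma uses the classical bound for the area of a tubular neighbourhood in terms of total curvature, which goes back to Fiala \cite{Fia}.

\begin{lemma}\label{irregular set}
Let $\Sigma\subset K$ be a closed MOTS, let $s\leq r_0$, and let $I_s$ be the set of points that are not $s$-regular.
Then
\[
\area(I_s)\leq Cs^2\big(\area(\Sigma)+\genus(\Sigma)\big),
\]
where $C$ does not depend on $s$ or $\Sigma$.
\end{lemma}

\begin{proof}
Let $P$ be a maximal subset of $I_s$ with mutual intrinsic distances at least $4s$.
The balls $B^\Sigma_{2s}(p)$, $p\in P$, are disjoint, so Theorem \ref{curvature estimate} gives $\#P\leq\varepsilon_0^{-1}\int_\Sigma|A|^2$.
By maximality $I_s$ is contained in $T=\{d^\Sigma(\cdot,P)\leq4s\}$.

For $p\in P$ and a unit vector $v\in T_p\Sigma$, let $l=l(p,v)$ be the largest $t\leq 4s$ such that $d^\Sigma(\exp_p(tv),P)=t$.
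The map $(p,v,t)\mapsto\exp_p(tv)$, $0<t<l$, is injective and covers $T$ up to a null set.
Its Jacobian $J>0$ solves $J''=-K_\Sigma J$ with $J(0)=0$ and $J'(0)=1$.
Therefore $J'\leq1+\int_0^l|K_\Sigma|J\,dt$ on $[0,l]$, and
\[
\int_0^lJ\,dt\leq 8s^2\Big(1+\int_0^l|K_\Sigma|J\,dt\Big).
\]
Integrating in $v$ and summing over $p$ we obtain
\[
\area(T)\leq8s^2\Big(2\pi\,\#P+\int_\Sigma|K_\Sigma|\Big)\leq Cs^2\int_\Sigma(1+|A|^2).
\]
The lemma now follows from \eqref{gauss bonnet}.
\end{proof}

\section{Area estimate}

We now bound the whole area by the area of $I_s$.
Let $Q\subset N$ be a closed unit cube in a coordinate chart, and call one coordinate direction vertical.
A point of $\Sigma\cap Q$ is called \emph{transverse} if the vertical component of the Euclidean unit normal has absolute value at least $\frac12$.

\begin{lemma}\label{separation}
Suppose that no extremal surface of $N$ meets $K$.
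For each $s\leq r_0$ there is $\delta>0$ with the following property.
Let $\Sigma\subset K$ be a bounding MOTS and let $x_1,x_2,x_3$ be consecutive points of $\Sigma$ on a vertical segment in $Q$, in increasing order.
If all three are $s$-regular and $x_1$ is transverse, then $|x_3-x_1|\geq\delta$.
\end{lemma}

\begin{proof}
Otherwise there are surfaces $\Sigma_i$ and such triples $x_{1,i},x_{2,i},x_{3,i}$ converging to one point $x\in K$.
By Lemma \ref{graphs}, along a subsequence, disks of a fixed size around the three points converge smoothly to three MOTS through $x$.
These are tangent to each other at $x$, since a transversal intersection would persist and $\Sigma_i$ is embedded.
Their common tangent plane is not vertical, because $x_{1,i}$ is transverse.

So for large $i$ the surface $\Sigma_i$ contains graphs $u_{a,i}$ through $x_{a,i}$, $a=1,2,3$, over one fixed horizontal disk, and these converge smoothly.
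Two graphs over the same disk that lie in an embedded surface are equal or disjoint.
Hence $u_{1,i}<u_{2,i}<u_{3,i}$.
At consecutive crossings the vertical segment alternately leaves and enters the open set bounded by $\Sigma_i$, so the normals of the three graphs alternate.
By Lemma \ref{three sheets} the limit is an extremal surface through $x$, a contradiction.
\end{proof}

\begin{theorem}\label{area estimate}
Let $K$ be a compact subset of a slice $N$, and suppose that no extremal surface of $N$ meets $K$.
Then for every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that every bounding MOTS $\Sigma\subset K$ satisfies
\[
\area(\Sigma)\leq \varepsilon\genus(\Sigma)+C_\varepsilon .
\]
\end{theorem}

\begin{proof}
Cover $K$ by finitely many coordinate cubes.
Fix one cube $Q$, a vertical direction and $s\leq r_0$, and take $\delta$ from Lemma \ref{separation}.
For almost every $y\in[0,1]^2$ the vertical segment over $y$ meets $\Sigma$ in finitely many points $x_1,\dots,x_m$, listed in increasing order.
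Let $m_T(y)$ be the number of transverse points among them and $m_I(y)$ the number that lie in $I_s$.

If $x_a$ is transverse and $a\leq m-2$, then either $|x_{a+2}-x_a|\geq\delta$ or one of $x_a,x_{a+1},x_{a+2}$ lies in $I_s$.
The first alternative occurs for at most $2/\delta$ indices.
Thus
\[
m_T(y)\leq 3m_I(y)+\frac2\delta+2 .
\]
The Euclidean Jacobian of the vertical projection of $\Sigma$ is at most $1$, and it is at least $\frac12$ at transverse points.
Integrating in $y$, we find that the transverse points of $\Sigma\cap Q$ have area at most $C\area(I_s)+C(1+\delta^{-1})$, where $C$ only compares $g$ with the Euclidean metric of $Q$.

Every point of $\Sigma\cap Q$ is transverse for one of the three coordinate directions.
We sum over directions and cubes and apply Lemma \ref{irregular set} to get
\[
\area(\Sigma)\leq C_1s^2\big(\area(\Sigma)+\genus(\Sigma)\big)+C_2(s),
\]
with $C_1$ independent of $s$.
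The theorem follows by choosing $s$ with $2C_1s^2\leq\min\{1,\varepsilon\}$.
\end{proof}

\section{Removable singularities}

The limit surfaces of the next section are at first defined only outside a finite set.
Here we extend them across it.
As in \cite{W1,AH}, the first step is to show by a blow-up that the tangent cones are flat.
Since the mean curvature is bounded, we can then conclude with Allard's theorem.

\begin{theorem}\label{removable}
Let $p\in K$ and let $\Sigma\subset K$ be an almost embedded MOTS, properly immersed in $B^N_R(p)\setminus\{p\}$, with $p$ in its closure.
Suppose that $\int_\Sigma|A|^2<\infty$ and $\area(\Sigma\cap B^N_r(p))\leq Cr^2$ for $r\leq R$.
Then near $p$ the surface is a finite union of punctured disks, each of which extends smoothly across $p$.
The extensions are graphs $u_1\leq\dots\leq u_m$ over a common tangent plane.
\end{theorem}

\begin{proof}
We use normal coordinates centred at $p$.
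Cutting off a vector field in $B^N_r(p)$ changes the first variation by $O(r)$, because of the area bound.
Hence $\Sigma$, and likewise each component of its intersection with a smaller punctured ball, has bounded generalized mean curvature across $p$.

\begin{claim}
For every sequence $r_i\to0$, a subsequence of $r_i^{-1}\Sigma$ converges smoothly on compact subsets of $\real^3\setminus\{0\}$, with finite multiplicity, to one plane through $0$.
\end{claim}

The total curvature of $\Sigma$ in $B^N_r(p)$ tends to $0$ with $r$.
So Theorem \ref{curvature estimate} gives $|A|(x)\leq C/|x|$ near $p$.
Together with Lemma \ref{graphs} and the area bound, this yields smooth convergence of a subsequence, with locally finitely many sheets.
The limit has zero total curvature, so it is a union of planes.
By the monotonicity formula it is a non-empty cone, so the planes pass through $0$.
Two different planes would force a transversal self-intersection of $\Sigma$, and the claim follows.

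Consequently $|x|$ has no critical points on $\Sigma$ near $p$.
For small $R'$, therefore, $\Sigma\cap B^N_{R'}(p)$ is a finite union of annuli $E_1,\dots,E_m$, each of which meets every sphere $\partial B^N_r(p)$, $r<R'$, in one closed curve.

\begin{claim}
Each $E_a$ has density $1$ at $p$.
\end{claim}

By Claim 1, for small $r$ the part of $\Sigma$ at distance comparable to $r$ from $p$ is a multi-valued graph over a planar annulus, with finitely many sheets and with slope tending to $0$ as $r\to0$.
Any two local sheets lie on one side of each other and agree on no open set.
So the local sheets are totally ordered, and continuation around the annulus preserves the order.
Each of them therefore closes up after one turn.
It follows that $E_a$ is a single graph of small slope at every small scale, which proves the claim.

By Allard's theorem $E_a\cup\{p\}$ is a $C^{1,\alpha}$ graph near $p$.
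It is a weak solution of $H=-\tr_\Sigma k$, whose right-hand side is now H\"older continuous.
Elliptic regularity shows that it is smooth.
The tangent planes at $p$ agree by Claim 1, and the local order of the sheets is constant over the punctured disk.
\end{proof}

\section{Compactness Theorem}

We now combine the preceding sections to describe sequences of bounded genus.
The limit can touch itself, because the maximum principle does not compare sheets with opposite normals.

\begin{theorem}\label{compactness}
Suppose that no extremal surface of $N$ meets $K$, and let $\Sigma_i\subset K$ be bounding MOTS of bounded genus.
Then there are a closed almost embedded MOTS $\Sigma\subset K$ and a finite set $\Gamma$ of self-touching points of $\Sigma$ such that a subsequence of $\Sigma_i$ converges to $\Sigma$ smoothly and with multiplicity one on compact subsets of $N\setminus\Gamma$.
\end{theorem}

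Here multiplicity one means that each local sheet of $\Sigma$, with its normal, is the limit of exactly one sheet of $\Sigma_i$.

\begin{proof}
By Theorem \ref{area estimate} and \eqref{gauss bonnet}, the areas and total curvatures of the $\Sigma_i$ are bounded.
The monotonicity formula gives
\begin{equation}\label{area ratio}
\area(\Sigma_i\cap B^N_r(p))\leq Cr^2
\end{equation}
for $p\in K$ and small $r$.
We pass to a subsequence along which the measures $|A|^2\,d\area_{\Sigma_i}$ converge weakly to a measure $\mu$.
The set $\Gamma=\{p:\mu(\{p\})\geq\varepsilon_0\}$ is finite.

\begin{claim}
On $N\setminus\Gamma$ a subsequence converges smoothly and with multiplicity one to a properly immersed, almost embedded MOTS $\Sigma'$.
\end{claim}

Let $p\in K\setminus\Gamma$ and choose $s\leq r_0$ with $\mu(\overline{B^N_{3s}(p)})<\varepsilon_0$.
By Theorem \ref{curvature estimate}, all points of $\Sigma_i\cap B^N_s(p)$ are $s$-regular for large $i$.
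By Lemma \ref{graphs} and the area bound, they are covered by a bounded number of graphs with uniform estimates.
A diagonal argument gives a subsequence for which these graphs converge smoothly near every point of $K\setminus\Gamma$.

The limit graphs through a given point are tangent there, as in Lemma \ref{separation}.
So in a small cylinder around that point, $\Sigma_i$ consists of ordered graphs with alternating normals whose limits all pass through the point.
Lemma \ref{three sheets} shows that there are at most two.
If there are two, their limits have opposite normals, and they cannot agree on an open set because that set would be extremal.
The limit graphs therefore fit together to form the required surface $\Sigma'$.

\begin{claim}
The surface $\Sigma'$ extends across $\Gamma$ to a closed almost embedded MOTS $\Sigma$.
\end{claim}

By \eqref{area ratio} no area concentrates on $\Gamma$, so $\Sigma_i\to\Sigma'$ as varifolds in $N$.
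A point $p\in\Gamma$ is a limit of points of $\Sigma_i$, so the lower area bound places it in the closure of $\Sigma'$.
The bounds on area and total curvature pass to the limit.
Thus Theorem \ref{removable} gives smooth graphs $u_1\leq\dots\leq u_m$ through $p$.

Choose a vertical segment near $p$ that meets these graphs in $m$ distinct points.
For large $i$ it crosses $\Sigma_i$ exactly $m$ times, once near each of those points.
So the normals of the graphs alternate, and Lemma \ref{three sheets} gives $m\leq2$.
This proves the claim.

Finally, suppose that $m=1$ at some $p\in\Gamma$.
Then for a fixed small $r$ and large $i$, the area of $\Sigma_i$ in balls of radius $r$ centred near $p$ is less than $(1+\delta_0)\pi r^2$.
Allard's theorem and elliptic estimates bound the curvature of $\Sigma_i$ near $p$.
Hence $\mu(\{p\})=0$, which is false.
So every point of $\Gamma$ is self-touching.
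\end{proof}

\section{Generic slices}

In this section the slice varies while $\mathcal M$ stays fixed.
Let $K_1\subset K_2\subset\cdots$ be compact sets whose interiors cover $N$.
Given a slice $\iota$ and a small function $\tau\in C_c^\infty(N)$, we obtain a new slice
\[
\iota_\tau(x)=\exp_{\iota(x)}\big(\tau(x)\,n(x)\big).
\]
If $\tau\to0$ within a finite-dimensional space, then $\iota_\tau\to\iota$ in the Whitney topology.
We also note that a point in the Whitney closure of a set of slices is a $C^\infty_{\rm loc}$ limit of a sequence in that set.

\begin{proposition}\label{no extremal}
In any spacetime, a generic slice contains no extremal surface.
\end{proposition}

\begin{proof}
Let $\mathcal A_j$ be the set of slices that contain an extremal surface with a $\frac1j$-regular point in $K_j$.
Every slice containing an extremal surface lies in some $\mathcal A_j$.
By Lemma \ref{graphs}, each slice in the closure of $\mathcal A_j$ has an extremal surface meeting $K_j$.
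It therefore suffices to approximate an arbitrary slice $\iota$ by slices with no such surface.

Cover $K_j$ by finitely many open sets $V_a$, each precompact in a coordinate chart, and choose cutoff functions $\zeta_a$ supported in these charts with $\zeta_a=1$ on $V_a$.
We list each chart three times, once for each way of writing its coordinates as $(y,z)\in\real^2\times\real$.
Consider
\[
\tau=\sum_a\zeta_aP_a(y),
\]
where $P_a$ is a small polynomial of degree at most $7$ in the variables $y$ of the $a$-th chart.
Each $P_a$ ranges over a space of dimension $36$.
In the coordinates $(x,t)\mapsto\exp_{\iota(x)}(tn)$ the slice $\iota_\tau$ is the graph $t=\tau(x)$.

Suppose that $\iota_\tau$ has an extremal surface meeting $K_j$.
For some $a$, a piece of it lies over $V_a$ and is a graph $(z,t)=w(y)=(w_1(y),w_2(y))$ near a point $y^0$.
The vanishing of the mean curvature vector is a system
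\[
h^{\alpha\beta}(y,w,Dw)\,\partial_\alpha\partial_\beta w=G(y,w,Dw)
\]
that does not involve $\tau$, where $h^{\alpha\beta}$ is the inverse of the induced metric.
Since $h^{22}>0$, we can solve for $\partial_2^2w$ and differentiate.
Thus the $7$-jet of $w$ at $y^0$ is a smooth function of
\[
y^0,\qquad \partial_1^iw(y^0)\ \ (0\leq i\leq7),\qquad \partial_1^i\partial_2w(y^0)\ \ (0\leq i\leq6).
\]
These are $2+16+14=32$ numbers.
The surface lies in $\iota_\tau$, so near $y^0$ we have
\[
P_a(y)=w_2(y)-\sum_{b\neq a}(\zeta_bP_b)(y,w_1(y)).
\]
Taking Taylor polynomials at $y^0$ expresses $P_a$ as a smooth function of the $32$ numbers and of the other polynomials.

Hence the parameters $(P_b)_b$ for which such a surface exists lie in finitely many smooth images of manifolds of lower dimension.
They form a null set, and there are arbitrarily small parameters outside it.
\end{proof}

\begin{proposition}\label{bumpy}
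Suppose that $\mathcal M$ satisfies \textup{(G)}.
Then in a generic slice every closed almost embedded MOTS is embedded and nondegenerate.
\end{proposition}

\begin{proof}
Fix a Riemannian distance $D$ on the manifold $TN$.
Let $\mathcal C_j(\iota)$ be the set of closed MOTS $F:\Sigma\to K_j$ of the slice $\iota$, up to reparametrization, such that
\[
\area(\Sigma)\leq j,\qquad |A|\leq j,\qquad D(\nu(x),\nu(y))\geq j^{-1}\min\{1,d^\Sigma(x,y)\}\quad\text{for all }x,y.
\]
For a closed almost embedded MOTS the map $\nu:\Sigma\to TN$ is an embedding, so the surface belongs to some $\mathcal C_j(\iota)$.

Closed immersed surfaces in a compact set, with bounded area and with $A$ and all its derivatives bounded, subconverge smoothly after reparametrization (see \cite{Lan}).
So by Lemma \ref{graphs}, if $\iota_i\to\iota$ in $C^\infty_{\rm loc}$ and $F_i\in\mathcal C_j(\iota_i)$, then a subsequence converges smoothly to a member of $\mathcal C_j(\iota)$.

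Call a pair $p,q\in\Sigma$ a \emph{tangency} if $F(p)=F(q)$ and $\nu(p)=-\nu(q)$.
Let $\mathcal B_j$ be the set of slices $\iota$ for which some member of $\mathcal C_j(\iota)$ is degenerate or has a tangency.
Both properties pass to smooth limits, so $\mathcal B_j$ is closed.
We must show that its complement is dense.
By Proposition \ref{no extremal} it is enough to approximate a slice $\iota$ that contains no extremal surface.

Fix such a slice and $F\in\mathcal C_j(\iota)$.
For small $\phi\in C^{2,\alpha}(\Sigma)$ put $F_\phi=\exp^g_F(\phi\nu)$, and let $\Theta(\tau,\phi)\in C^{0,\alpha}(\Sigma)$ be the expansion $\theta$ of $F_\phi$ in the slice $\iota_\tau$.
An infinitesimal variation $(\psi,\phi)$ moves the surface in $\mathcal M$ by $\psi n+\phi\nu=\psi\ell+(\phi-\psi)\nu$.
By \eqref{variation}, the derivative of $\Theta$ at $(0,0)$ is
\begin{equation}\label{linearization}
T(\psi,\phi)=L(\phi-\psi\circ F)-W\,\psi\circ F .
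\end{equation}

\begin{claim}
The map $T:C^\infty_c(N)\times C^{2,\alpha}(\Sigma)\to C^{0,\alpha}(\Sigma)$ is onto.
\end{claim}

The points of $\Sigma$ that share their image with another point form a closed set.
If this set had interior, two local sheets would agree on an open set.
Their normals would be opposite, since $\nu$ is injective, and the slice would contain an extremal surface.
So the complement $\Sigma_0$ is open and dense.
Every function in $C^\infty_c(\Sigma_0)$ has the form $\psi\circ F$.

The range of $T$ contains that of $L$.
If $T$ is not onto, there is therefore a non-zero smooth $v\in\ker L^*$ with $\int_\Sigma vW\,\psi\circ F=0$ for all $\psi$.
Then $vW=0$ on $\Sigma_0$, and hence on $\Sigma$.
On a component where $W\not\equiv0$, the function $v$ vanishes on an open set, so it vanishes identically by unique continuation \cite{Aro}.
On a component where $W\equiv0$, condition (G) says that $L$ is invertible, and again $v=0$.
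This contradiction proves the claim.

\begin{claim}
If $p,q$ is a tangency, there is $(\psi,\phi)\in\ker T$ with $\phi(p)+\phi(q)\neq0$.
\end{claim}

Otherwise, by Claim 1, there is a linear functional $v$ on $C^{0,\alpha}(\Sigma)$ such that
\[
\phi(p)+\phi(q)=v\big(T(\psi,\phi)\big)\qquad\text{for all }\psi,\phi .
\]
It is continuous by the open mapping theorem, because $T$ is already onto when $\psi$ is restricted to a suitable finite-dimensional space.
Taking $\psi=0$ gives $L^*v=\delta_p+\delta_q$ as distributions.
The right-hand side belongs to $H^{-2}(\Sigma)$, so on smooth functions $v$ is given by an element of $L^2(\Sigma)$.
Taking $\phi=\psi\circ F$ in \eqref{linearization} now gives
\[
2\psi(F(p))=-\int_\Sigma vW\,\psi\circ F .
\]
Choose $0\leq\psi\leq1$ with $\psi(F(p))=1$, and let its support shrink to the point $F(p)$.
The left-hand side equals $2$ while the right-hand side tends to $0$.
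This proves the claim.

The cokernel of $L$ is finite-dimensional and the tangencies of $F$ form a compact set.
So both claims remain true when $\psi$ is restricted to some finite-dimensional space.
For a fixed such space their conclusions persist under small smooth changes of $F$.
Since $\mathcal C_j(\iota)$ is compact, one finite-dimensional space $E\subset C^\infty_c(N)$ serves for all of its members.

\begin{claim}
For each $F\in\mathcal C_j(\iota)$ there is $\eta>0$ such that, for almost every $\tau\in E$ with $|\tau|<\eta$, every MOTS $F_\phi$ of $\iota_\tau$ with $\|\phi\|_{2,\alpha}<\eta$ is nondegenerate and has no tangency.
\end{claim}

Let $Z$ be the set of zeros of $\Theta$ in $E\times C^{2,\alpha}(\Sigma)$ with $|\tau|<\eta$ and $\|\phi\|_{2,\alpha}<\eta$.
For small $\eta$, Claim 1 and the implicit function theorem show that $Z$ is a smooth manifold.
Its dimension is $\dim E$, because $L$ has index zero.
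The critical points of the projection $\pi:Z\to E$ are exactly the degenerate surfaces.
By Sard's theorem their image is a null set.

By elliptic regularity the map
\[
Z\times\{(x,y)\in\Sigma\times\Sigma:x\neq y\}\to N\times N,\qquad (\tau,\phi,x,y)\mapsto(F_\phi(x),F_\phi(y))
\]
is smooth.
It is transversal to the diagonal at $(\tau,\phi)=(0,0)$.
Indeed, a double point of $F$ is either a transversal intersection or a tangency.
At a tangency, the vector given by Claim 2 moves the two sheets apart with normal velocity $\phi(p)+\phi(q)\neq0$.
The double points of nearby immersions stay in a compact set of pairs $x\neq y$, so transversality holds on all of $Z$ after $\eta$ is decreased.
By the parametric transversality theorem \cite[Chapter 3]{Hir}, the surfaces with a tangency form a null subset of $Z$.
Its image under $\pi$ is null, since $\dim Z=\dim E$.
This proves the claim.

Finitely many of the neighbourhoods in Claim 3 cover $\mathcal C_j(\iota)$.
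By the compactness property above, they also cover $\mathcal C_j(\iota_\tau)$ for all small $\tau\in E$.
Hence $\iota_\tau\notin\mathcal B_j$ for almost every small $\tau\in E$, which completes the proof.
\end{proof}

\section{Finiteness Theorem}

Before proving the main theorem we verify (G) for the Kerr family.

Let $|a|<m$, let $\Delta=r^2-2mr+a^2$, and let $r_-<r_+$ be the roots of $\Delta$.
We use the following standard facts (see \cite{ONe}).
The Kruskal region $\{r>r_-\}$ is a Ricci-flat spacetime on an open subset of $\real^2\times S^2$.
In the coordinates $(U,V)$ on $\real^2$, the function $r$ depends only on $UV$, has negative derivative in $UV$, and equals $r_+$ where $UV=0$.
There are two future-directed principal null fields $\ell_\pm$, tangent to null geodesics, with
\[
\ell_+(U)=\ell_-(V)=0,\qquad \ell_+(V)>0,\qquad\ell_-(U)>0 .
\]
Their expansions are $2r\,\ell_\pm(r)/\rho^2$, where $\rho^2=r^2+a^2\cos^2\vartheta$.
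An isometry preserving the time orientation exchanges $U$ with $V$ and the two principal directions.
Finally, the curvature is of type D.
This means that, when the Hodge star is taken as the complex structure on bivectors, the curvature operator is $\Psi(3\Pi-\mathrm{Id})$.
Here $\Psi$ is a nowhere vanishing complex function and $\Pi$ is the orthogonal projection onto the complex line spanned by $\beta=\ell_+\wedge\ell_-$.
The case $a=0$ is the Kruskal extension of the Schwarzschild spacetime.

\begin{proposition}\label{kerr}
The Kruskal region of a Kerr spacetime with $|a|<m$ satisfies \textup{(G)}.
\end{proposition}

\begin{proof}
Let $\Sigma$ be a closed connected non-expanding MOTS.
As $\Ric=0$, we have $\chi\equiv0$.

\begin{claim}
Up to exchanging $U$ and $V$, the surface lies in the horizon $\{U=0\}$ and $\ell$ is parallel to $\ell_+$.
\end{claim}

Let $P$ be the plane spanned by $\ell_+$ and $\ell_-$, and let $e_1,e_2$ be an orthonormal basis of $T_x\Sigma$.
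Since $\chi\equiv0$, the derivative of $\ell$ along $\Sigma$ is parallel to $\ell$.
So the curvature operator maps $e_1\wedge e_2$ to a bivector orthogonal to $\Lambda=\{X\wedge\ell:X\in T_x\Sigma\}$.
The space $\Lambda$ is a complex line, and it is orthogonal to $e_1\wedge e_2$.
Hence $\Pi(e_1\wedge e_2)\perp\Lambda$.

If $\Pi(e_1\wedge e_2)=0$, then $e_1\wedge e_2\perp*\beta$.
The projection of $T_x\Sigma$ to $P^\perp$ is then singular, so $T_x\Sigma\cap P\neq0$.
If $\Pi(e_1\wedge e_2)\neq0$, then $*\beta\perp\Lambda$.
The contraction of $*\beta$ with $\ell$ is then a multiple of $\ell$ lying in the spacelike plane $P^\perp$.
It must vanish, so $\ell\in P$.

The conditions $T_x\Sigma\cap P\neq0$ and $\ell\in P$ are both closed.
They exclude each other, since no spacelike vector of $P$ is orthogonal to a null vector of $P$.
So one of them holds on all of $\Sigma$.
The first fails at a maximum point of $U$ on $\Sigma$, because the kernel of $dU$ in $P$ is null.
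Therefore we may assume that $\ell$ is parallel to $\ell_+$ everywhere.
Now $\theta=0$ gives $\ell_+(r)=0$, that is, $U=0$.

\begin{claim}
There is a function $\phi>0$ on $\Sigma$ with $L\phi>0$.
\end{claim}

This is the known strict stability of the Kerr horizon, and we include a proof.
Consider the spheres $S_c=\{V=-U=c\}$ in the Boyer--Lindquist slice $\{U+V=0\}$, with normal in the direction of increasing $c$.
They satisfy $\tr_{S_c}k=0$, and for $c\geq0$ their expansion is
\[
\theta=H=\frac{\sqrt\Delta}{2\rho}\,\partial_r\log\big((r^2+a^2)^2-a^2\Delta\sin^2\vartheta\big).
\]
The last factor is positive and $\sqrt\Delta$ vanishes to first order in $c$.
So $\partial_c\theta>0$ at $c=0$.

Let $\mathcal N_c$ be the null hypersurface formed by the affinely parametrized geodesics through $S_c$ with velocity $n+\nu$.
Then $\mathcal N_0=\{U=0\}$, and near any compact part of it $\mathcal N_c$ depends smoothly on $c$.
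For a variation through null geodesics, the product of the variation field with the velocity is constant along each geodesic.
Here it is positive on $S_0$, and hence on all of $\mathcal N_0$.
By the Raychaudhuri equation the expansion changes along the geodesics at the rate $-|\chi|^2=O(c^2)$.
So $\partial_c\theta>0$ on all of $\mathcal N_0$ too.
Intersecting $\mathcal N_c$ with the slice that contains $\Sigma$ gives a variation of $\Sigma$ with normal velocity $\phi>0$ and with $L\phi>0$.

Suppose now that $Lf=0$ and that $M=\max f/\phi$ is positive.
Then $M\phi-f\geq0$ has a zero, at which $L(M\phi-f)\leq0$.
This contradicts $L\phi>0$.
The same argument applies to $-f$, so $\ker L=0$.
\end{proof}

\begin{theorem}\label{finiteness}
Let $\mathcal M$ be a $4$-dimensional spacetime satisfying \textup{(G)}.
Then for a generic slice $N$ of $\mathcal M$, every compact set $K\subset N$ and every integer $\gamma$, there are only finitely many bounding MOTS in $K$ of genus at most $\gamma$.

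Condition \textup{(G)} holds if $\Ric(\ell,\ell)>0$ for all null vectors $\ell$.
It also holds in the Kruskal extension of the Schwarzschild spacetime and in the Kruskal region $\{r>r_-\}$ of every subextremal Kerr spacetime.
\end{theorem}

\begin{proof}
A generic slice satisfies the conclusions of both Proposition \ref{no extremal} and Proposition \ref{bumpy}.
Suppose that in such a slice $K$ contains infinitely many distinct bounding MOTS $\Sigma_i$ of genus at most $\gamma$.
Theorem \ref{compactness} gives a subsequence converging to a closed almost embedded MOTS $\Sigma$.
By Proposition \ref{bumpy}, $\Sigma$ is embedded and nondegenerate.

As $\Sigma$ has no self-touching points, the set $\Gamma$ is empty.
So for large $i$ the surface $\Sigma_i$ is the normal graph over $\Sigma$ of a function $\phi_i$, with the matching normal, and $\phi_i\to0$ smoothly.
Since $L$ is invertible, the inverse function theorem shows that $0$ is the only small solution of the MOTS equation for such graphs.
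Hence $\Sigma_i=\Sigma$ for all large $i$, a contradiction.

If $\Ric(\ell,\ell)>0$ for all null $\ell$, then $W>0$ on every MOTS and (G) holds trivially.
The remaining cases are Proposition \ref{kerr}.
\end{proof}

\begin{remark}
Suppose that outside a compact set the slice is exhausted by a foliation by closed surfaces $S$ with $H>|\tr_Sk|$ for the outward normal, as in an asymptotically flat end.
A closed MOTS cannot touch such a leaf from the inside, whichever way its normal points.
So all closed MOTS lie in one compact set, and the conclusion of Theorem \ref{finiteness} then holds for the whole slice.
\end{remark}

\begin{remark}\label{sharpness}
Neither \textup{(G)} nor genericity can be omitted from Theorem \ref{finiteness}.

In $\real^{1,1}\times S^2$ the null hypersurfaces $\{t-x=c\}$ are totally geodesic.
They cut every slice close to $\{t=0\}$ in a continuum of bounding MOTS of genus zero.

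Next, let $g$ be one of the metrics on $S^3$ from \cite{CM} that have embedded minimal tori of unbounded area.
For the metric $-dt^2+\cos^2(\lambda t)g$ we have $\Ric(\ell,\ell)=\Ric_g(\nu,\nu)+2\lambda^2$ at $t=0$.
So for large $\lambda$ a neighbourhood of $\{t=0\}$ satisfies \textup{(G)}.
The slice $\{t=0\}$ contains infinitely many bounding MOTS of genus one, while a generic nearby slice contains only finitely many.
\end{remark}

\end{document}
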